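\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bn}{\mathbb N}
\newcommand{\bS}{\mathbb S}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Ends}{\mathcal E}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Main}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\title[Strong distortion for telescoping 2-manifolds]{A short proof of strong distortion\\ for telescoping 2-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vlamis proved that telescoping 2-manifolds have strongly distorted homeomorphism groups.
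We give a short proof that starts from the definition and assumes only classical surface topology.
A single argument covers the cases of one, two, and infinitely many maximal ends.
Its core is an Eilenberg swindle, which writes any sequence of homeomorphisms supported near a suitable end as explicit words in seven elements.
The swindle also shows that \( \Diff^r(\br^d) \) is strongly distorted for all \( 1\le r\le\infty \), including \( r=d+1 \).
\end{abstract}

\maketitle

\section{Introduction}

In many transformation groups, an arbitrary sequence of elements can be encoded by boundedly many elements, using words whose lengths are fixed in advance.
Calegari--Freedman \cite{CF} discovered this for the homeomorphism groups of spheres, and Le Roux--Mann \cite{LM} proved it for Euclidean spaces.
In dimension two, Vlamis extended these results first to the perfectly self-similar 2-manifolds \cite{V1} and then to the following larger class \cite{V2}, whose definition broadens one of Mann--Rafi \cite{MR}.

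\begin{Def}[Telescoping 2-manifold]
\label{def:telescoping}
Let \( M \) be a 2-manifold, and let \( T \) be a subsurface, bounded by one circle, such that some homeomorphism of \( M \) carries \( M\ssm T \) into \( T \).
We call \( M \) \emph{telescoping} if \( T \) can be chosen to be a closed disk, or can be chosen together with an end \( e \) of \( T \) and a subsurface \( S\supset T \), also bounded by one circle, so that:
\begin{enumerate}[(i)]
\item \( \partial S \) and \( e \) lie on opposite sides of \( \partial T \);
\item unless \( \Homeo(M) \) fixes \( e \), the orbit of \( e \) contains an end that is not an end of \( S \);
\item every simple closed curve in \( T \) that separates \( \partial T \) from \( e \) is taken to \( \partial T \) by a homeomorphism of \( M \) supported in \( S \).
\end{enumerate}
\end{Def}

The sphere, the plane, and the open annulus are examples, and there are uncountably many more of infinite type, both orientable and non-orientable \cite[Section~3.1]{V2}.

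Call a group \( G \) \emph{strongly distorted} if one can fix natural numbers \( m,w_1,w_2,\dots \) so that every sequence \( (g_n) \) in \( G \) admits an \( m \)-element set \( \mathcal S\subset G \) for which each \( g_n \) is a product of \( w_n \) elements of \( \mathcal S \).
Our purpose is to give a simpler proof of the main theorem of \cite{V2}.

\begin{Main}[Vlamis]
\label{thm:main}
If \( M \) is a telescoping 2-manifold, then \( \Homeo(M) \) is strongly distorted.
\end{Main}

We deduce it from a statement that does not involve surfaces.
Let \( H \) be a group of homeomorphisms of a metric space \( X \), all fixing a point \( e \).
Unless another point is named, \emph{neighborhood} means a neighborhood of \( e \), not necessarily open.
Write \( H(U) \) for the subgroup of elements supported in \( U \), and \( H_c(U) \) for those elements of \( H(U) \) that are the identity on some neighborhood.

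\begin{Def}[Compressive group]
\label{def:compressive}
A neighborhood \( V\subset U \) is \emph{compressible in} \( U \) if, for every neighborhood \( W \), some element of \( H_c(U) \) maps \( V \) into \( W \).
The group \( H \) is \emph{compressive} if
\begin{enumerate}[(C1)]
\item it contains the product of any sequence of its elements that are supported in pairwise disjoint sets converging to \( e \), and
\item every neighborhood \( U \) contains a neighborhood that is compressible in \( U \).
\end{enumerate}
\end{Def}

\begin{Main}
\label{thm:local}
If \( H \) is compressive, then there is a neighborhood \( V \) with the following property.
For every sequence \( (h_n) \) in \( H(V) \) there are \( \sigma,f,t,p,F,T_0,P_0\in H \) such that
\[
h_n=\sigma^{-n}\,[t^{-n}ft^n,\,p]\,[T_0^{-n}FT_0^n,\,P_0]^{-1}\,\sigma^{n}
\qquad\text{for all } n\in\bn .
\]
\end{Main}

Section~\ref{sec:topology} shows that the stabilizer of the end \( e \) in Definition~\ref{def:telescoping} is compressive, and that the elements supported near \( e \), with finitely many others, boundedly generate \( \Homeo(M) \).
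Section~\ref{sec:fragmentation} carries out the swindle, and Section~\ref{sec:distortion} completes both proofs.

\subsection*{Earlier work}
The existing proof of Theorem~\ref{thm:main} divides into cases according to the set of maximal ends.
When this set is perfect, it is the adaptation of Calegari--Freedman's argument in \cite{V1}.
When it is finite, the proof in \cite{V2} follows Le Roux--Mann.
It uses the theory of stable ends to decompose \( M \) into mutually homeomorphic ``tubes'' and fragments the given sequence over two infinite unions of tubes.
A second recursion turns the fragments into commutators (see also \cite{note}), and a further construction displaces infinite unions of tubes in a locally finite way.

Two observations remove most of this work.
First, one can cut off a homeomorphism \( h \) by taking its commutator with a compression.
The fragments are then commutators from the start, and no embeddings have to be extended.
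Second, once the supports of the \( h_n \) converge to \( e \), only finitely many \( h_n \) matter in any region bounded away from \( e \), so each region can be handled on its own by a finite product.
Maximal ends, stable ends, and the known cases of Theorem~\ref{thm:main} play no role.
Our word lengths are linear in \( n \), as in \cite{V2}, but we have not tried to match the constants there.

Several of the devices we use are old.
Localizing by a commutator with a displacing map goes back at least to Anderson \cite{Anderson}.
Storing a sequence in disjoint translates and retrieving a term by a commutator appears in \cite{Fisher,Galvin,CF,LM}.
The alternation between odd and even regions and the conjugation by powers of a contraction are taken from \cite{LM}.
The rebracketing of an infinite product is the Eilenberg--Mazur swindle.
The absorption argument in Lemma~\ref{lem:push} is a counterpart of the results on tubes in \cite[Section~3]{V2}.

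\subsection*{Applications}
Strong distortion passes to quotients, and by Reidemeister--Schreier rewriting it passes to subgroups of finite index.
So Theorem~\ref{thm:main} also gives the corresponding results of \cite{V2} for mapping class groups and for the finite-index subgroups of \( \Homeo(M) \) studied there.

All our infinite products are locally finite away from \( e \), so Theorem~\ref{thm:local} applies equally to diffeomorphisms.

\begin{Cor}
\label{cor:diff}
The group \( \Diff^r(\br^d) \) is strongly distorted for all \( d\in\bn \) and \( 1\le r\le\infty \).
\end{Cor}

For \( r\ne d+1 \) this is due to Le Roux--Mann \cite{LM}.
Their restriction on \( r \) comes from the Mather--Thurston simplicity theorem, which we do not use.

\section{Preliminaries}

\subsection{Basic notions}
We take \( \bn=\{1,2,\dots\} \) and \( [a,b]=aba^{-1}b^{-1} \).
Note that
\begin{equation}
\label{eq:comm}
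[hc,p]=[h,p]\quad\text{whenever \( c \) commutes with \( p \).}
\end{equation}
A homeomorphism is \emph{supported in} \( Y \) if it is the identity outside \( Y \).
It then preserves every set containing \( Y \), and it commutes with every homeomorphism supported in the complement of \( Y \).

Subsets \( Y_1,Y_2,\dots \) of a metric space \emph{converge to} \( e \) if each neighborhood of \( e \) contains all but finitely many of them.
A sequence of homeomorphisms \( (g_j) \) is \emph{null} if \( g_j \) is supported in \( Y_j \) for some such sequence of sets.
If in addition the \( Y_j \) are pairwise disjoint, the \emph{product} \( \prod g_j \) is the map that equals \( g_j \) on \( Y_j \) and is the identity elsewhere.
It is a homeomorphism, because the partial products and their inverses converge uniformly.

Following \cite{V3}, we call a subset \( A \) of a group \( G \) \emph{strongly distorted in \( G \)} if there are \( m \) and \( (w_n) \) such that, for every sequence \( (a_n) \) in \( A \), some set of at most \( m \) elements of \( G \) expresses each \( a_n \) as a word of length at most \( w_n \), inverses allowed.
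For \( A=G \) infinite, this agrees with the definition in the introduction: adjoin the inverses and the identity, and pad.

\begin{Lem}
\label{lem:bounded}
Let \( A \) be strongly distorted in \( G \).
If \( G=(A\cup\Phi)^k \) for some finite set \( \Phi \) and some \( k\in\bn \), then \( G \) is strongly distorted.
\end{Lem}

\begin{proof}
Write \( g_n=a_{n,1}\cdots a_{n,k} \) with \( a_{n,i}\in A\cup\Phi \).
For each \( i \), apply the hypothesis to the sequence \( (a_{n,i})_n \), after replacing its terms outside \( A \) by a fixed element of \( A \).
Together with \( \Phi \), this gives at most \( km+|\Phi| \) elements in which \( g_n \) has length at most \( kw_n \).
\end{proof}

\subsection{Surfaces}
Surfaces are connected, Hausdorff, and second countable; 2-manifolds have no boundary; and subsurfaces are closed subsets.
Adjoining to a 2-manifold \( M \) its space of ends \( \Ends(M) \) gives a compact metrizable space \( \overline M \), on which \( \Homeo(M) \) acts.
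We identify a subsurface with compact boundary with its closure in \( \overline M \), so that it contains its ends.
The space \( \Ends(M) \) has a basis of clopen sets, and each end has a neighborhood basis of subsurfaces bounded by one circle.

Besides the Sch\"onflies theorem, we use the classification of surfaces, in the form that Richards's proof provides.

\begin{Thm}[Ker\'ekj\'art\'o, Richards \cite{Richards}]
\label{thm:richards}
Let \( M \) and \( M' \) be 2-manifolds with the same genus and orientability class.
Any homeomorphism \( \Ends(M)\to\Ends(M') \) that identifies the sets of non-planar ends and the sets of non-orientable ends is induced by a homeomorphism \( M\to M' \).
\end{Thm}

We recall two standard consequences of the classification.
Every orientable 2-manifold has an orientation-reversing homeomorphism, and connected sum is a well-defined, commutative, associative operation on homeomorphism types.

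If \( \Sigma \) has compact boundary, let \( \Sigma^\bullet \) be the 2-manifold obtained by capping each boundary circle with a disk.
When a separating simple closed curve cuts \( \Sigma \) into \( \Sigma_0 \) and \( \Sigma_1 \), we have \( \Sigma^\bullet\cong\Sigma_0^\bullet\,\#\,\Sigma_1^\bullet \).
The next lemma is the usual change of coordinates principle.

\begin{Lem}
\label{lem:coordinates}
Let \( Q \) be a surface bounded by two circles \( d_0 \) and \( d_1 \).
Let \( b \) and \( b' \) be simple closed curves, each separating \( d_0 \) from \( d_1 \), that cut \( Q \) into \( Q_0,Q_1 \) and \( Q_0',Q_1' \) respectively, where \( d_i\subset Q_i\cap Q_i' \).
If \( Q_i^\bullet\cong(Q_i')^\bullet \) for \( i=0,1 \), then some homeomorphism of \( Q \) fixes \( \partial Q \) pointwise and takes each \( Q_i \) to \( Q_i' \).
\end{Lem}

\begin{proof}
In a 2-manifold, any ordered pair of disjoint closed disks can be moved to any other.
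Hence there are homeomorphisms \( \varphi_i\colon Q_i\to Q_i' \) with \( \varphi_i(d_i)=d_i \).
If \( Q_i' \) is orientable, it has a homeomorphism taking each boundary circle to itself and reversing both.
If it is not, either circle can be reversed alone, by sliding it around a M\"obius band.
So we may assume that \( \varphi_i \) preserves the orientation of \( d_i \).

We may also assume that \( \varphi_1^{-1}\varphi_0 \) preserves the orientation of \( b \).
If \( Q \) is orientable this is automatic, as both \( \varphi_i \) preserve orientation.
Otherwise one of the \( Q_i' \) is non-orientable, and a slide of \( b' \) arranges it.
After isotopies in boundary collars, \( \varphi_i \) is the identity on \( d_i \) and \( \varphi_0=\varphi_1 \) on \( b \), and we glue the two maps.
\end{proof}

\section{Topology of telescoping 2-manifolds}
\label{sec:topology}

Throughout this section, \( M \), \( T \), \( S \), and \( e \) satisfy conditions (i)--(iii) of Definition~\ref{def:telescoping}; the disk case is left to Section~\ref{sec:distortion}.
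Let \( G=\Homeo(M) \), let \( H \) be the stabilizer of \( e \), acting on \( \overline M \), and let \( O \) be the \( G \)-orbit of \( e \).
Let \( R \) and \( P \) be the closures of \( M\ssm T \) and \( S\ssm T \), so that \( P\subset R \) and \( P \) has two boundary circles.
A \emph{copy} of a subsurface is its image under an element of \( G \).

A \emph{level} is a simple closed curve \( b \) in \( T \) separating \( \partial T \) from \( e \).
Let \( T_b \) be the subsurface that is bounded by \( b \) and contains \( e \); these form a neighborhood basis of \( e \).
Write \( a<b \) if \( T_b \) lies in the interior of \( T_a \), and in that case let \( Q(a,b) \) be the subsurface between \( a \) and \( b \).

The homeomorphism in (iii) takes \( T_b \) to \( T \) and preserves \( S \).
Thus every \( T_b \) is a copy of \( T \), and the subsurface between \( \partial S \) and any level is a copy of \( P \).
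Applying the latter fact to two levels gives
\begin{equation}
\label{eq:absorb}
P^\bullet\,\#\,Q(a,b)^\bullet\cong P^\bullet\qquad\text{for all levels } a<b .
\end{equation}

Our first lemma is the only place where condition (ii) is needed.

\begin{Lem}
\label{lem:copy}
For each neighborhood \( N \) of \( e \) there is \( g\in G \) such that \( g(R)\subset N \), \( e\notin g(P) \), and every element of \( G \) supported in \( g(R) \) fixes \( e \).
\end{Lem}

\begin{proof}
Each \( T_b \) is a copy of \( T \), and \( T \) contains a copy of \( R \).
Hence every neighborhood of every point of \( O \) contains a copy of \( R \).
We may take \( N \) to be open.
If some copy of \( R \) lies in \( N\ssm\{e\} \), we are done.

Otherwise \( N\cap O=\{e\} \), and any copy \( g(R)\subset N \) satisfies \( g(R)\cap O=\{e\} \).
An element supported in \( g(R) \) preserves this intersection, so it fixes \( e \).
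Moreover, \( g^{-1}(e) \) is the only point of \( O \) in \( R \), and it differs from \( e \) since \( e\notin R \).
By (ii), some point of \( O \) lies outside \( S \), and so in \( R \).
That point must be \( g^{-1}(e) \), and therefore \( g^{-1}(e)\notin P \).
\end{proof}

Next we use copies of \( P \) near \( e \) to construct compressions.

\begin{Lem}
\label{lem:push}
For each level \( a \) there is a level \( a'>a \) such that, for every level \( b>a' \), some element of \( H_c(T_a) \) takes \( T_{a'} \) onto \( T_b \).
In particular, \( H \) is compressive.
\end{Lem}

\begin{proof}
Call \( Q(x,y) \) \emph{thick} if its interior contains a copy of \( P \).
By Lemma~\ref{lem:copy}, the interior of \( T_x \) contains a copy of \( P \) that misses \( e \), and hence misses some \( T_y \).
So every level \( x \) has a level \( y>x \) with \( Q(x,y) \) thick.
The boundary circles of a copy of \( P \) are separating, so if \( Q \) is thick, then \( P^\bullet \) is a connected summand of \( Q^\bullet \).
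By \eqref{eq:absorb}, we then have \( Q^\bullet\,\#\,Q(x,y)^\bullet\cong Q^\bullet \) for all levels \( x<y \).

Choose \( a' \) with \( Q(a,a') \) thick.
Given \( b>a' \), choose \( c \) with \( Q(b,c) \) thick.
Then
\begin{align*}
Q(a,b)^\bullet&\cong Q(a,a')^\bullet\,\#\,Q(a',b)^\bullet\cong Q(a,a')^\bullet,\\
Q(a',c)^\bullet&\cong Q(a',b)^\bullet\,\#\,Q(b,c)^\bullet\cong Q(b,c)^\bullet .
\end{align*}
By Lemma~\ref{lem:coordinates}, a homeomorphism supported in \( Q(a,c) \) takes \( a' \) to \( b \), and so \( T_{a'} \) to \( T_b \).
It is the identity on \( T_c \), so it lies in \( H_c(T_a) \).

This proves (C2).
Condition (C1) holds because a product as in (C1) is a homeomorphism of \( \overline M \) that preserves \( M \) and fixes \( e \).
\end{proof}

Finally, we pass from a neighborhood of \( e \) to the whole manifold.

\begin{Lem}
\label{lem:generation}
For every neighborhood \( V \) of \( e \), there are a finite set \( \Phi\subset G \) and \( k\in\bn \) such that \( G=(H(V)\cup\Phi)^k \).
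\end{Lem}

\begin{proof}
Put \( A=H(V) \).
Choose a level \( a \) with \( T_a\subset V \), and take \( a' \) from Lemma~\ref{lem:push}.
Let \( L \) be the subgroup of \( H \) preserving \( T_{a'} \), and let \( L^+ \) be its subgroup, of index at most two, preserving the orientation of \( a' \).
The lemma follows from three inclusions.

\emph{First, \( L^+\subset A\,g^{-1}Ag \) for some \( g\in G \).}
If \( h\in L^+ \), then \( h|_{a'} \) is isotopic to the identity.
Spreading the isotopy over a collar of \( a' \) in \( Q(a,a') \) gives \( h_1\in A \) that agrees with \( h \) on \( T_{a'} \).
Then \( h_1^{-1}h \) is supported in the closure of \( M\ssm T_{a'} \), which is a copy of \( R \).
By Lemma~\ref{lem:copy} with \( N=V \), a single \( g \) conjugates all elements supported in this copy into \( A \).

\emph{Second, \( H\subset ALA \).}
Given \( h\in H \), choose a level \( b \) such that \( T_b \) and \( h(T_b) \) both lie in the interior of \( T_{a'} \).
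Then \( h(b) \) is a level and \( h(T_b)=T_{h(b)} \).
Lemma~\ref{lem:push} gives \( u,v\in A \) with \( u(T_{a'})=T_b \) and \( v(T_{a'})=h(T_b) \), so \( v^{-1}hu\in L \).

\emph{Third, \( G\subset H\cup Hg'H \) for some \( g'\in G \).}
It suffices to show that \( H \) is transitive on \( O\ssm\{e\} \).
Let \( x \) and \( h(x) \) be distinct points of this set, where \( h\in G \).
Choose a clopen set \( E\subset\Ends(M) \) containing \( x \) such that \( E \) and \( h(E) \) are disjoint and miss \( e \).
Consider the homeomorphism of \( \Ends(M) \) that equals \( h \) on \( E \), equals \( h^{-1} \) on \( h(E) \), and is the identity elsewhere.
By Theorem~\ref{thm:richards}, it is induced by an element of \( G \).
This element fixes \( e \) and takes \( x \) to \( h(x) \).
\end{proof}

\section{Fragmentation}
\label{sec:fragmentation}

In this section, \( H \) is any compressive group of homeomorphisms of a metric space \( X \).
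We begin by encoding a sequence of commutators using three elements that are trivial near \( e \).

\begin{Lem}
\label{lem:encode}
Every neighborhood \( U \) contains a neighborhood \( U^* \) with the following property.
Given a null sequence \( (h_n) \) in \( H(U^*) \) and a neighborhood \( W \), there are \( f,t,p\in H_c(U) \) such that \( p(U^*)\subset W \) and
\[
[h_n,p]=[t^{-n}ft^n,\,p]\qquad\text{for all } n\in\bn .
\]
\end{Lem}

\begin{proof}
Choose \( U^*\subset U'\subset U \), each compressible in the next.
Take \( p\in H_c(U') \) with \( p(U^*)\subset W \).
Then take \( q\in H_c(U') \) mapping \( U^* \) into a neighborhood on which \( p \) is the identity, and set
\[
k_n=[h_n,q]=h_n\,(qh_n^{-1}q^{-1}).
\]
The factor in parentheses is supported in \( q(U^*) \), so it commutes with \( p \).
By \eqref{eq:comm}, \( [k_n,p]=[h_n,p] \).

As \( q \) is the identity near \( e \), each \( k_n \) lies in \( H_c(U') \).
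As \( (h_n) \) is null, \( h_n \) commutes with \( q \) for large \( n \), so only finitely many \( k_n \) are nontrivial.
There is therefore a neighborhood \( N\subset U' \) such that \( p \) and all the \( k_n \) are supported in \( Z=U'\ssm N \).

Take \( t\in H_c(U) \) with \( t(U')\subset N \).
Then \( t^n(Z)\subset N \) for all \( n\ge1 \), so the sets \( t^n(Z) \), \( n\in\bz \), are pairwise disjoint.
The finite product \( f=\prod_n t^nk_nt^{-n} \) lies in \( H_c(U) \), and \( t^{-n}ft^n \) is \( k_n \) times an element supported in the complement of \( Z \).
By \eqref{eq:comm} again, \( [t^{-n}ft^n,p]=[k_n,p] \).
\end{proof}

Fix a choice of \( U^* \) for each \( U \), and let \( V=X^* \).
We now apply the lemma in smaller and smaller neighborhoods.

\begin{Prop}
\label{prop:swindle}
For every null sequence \( (h_n) \) in \( H(V) \), there are \( f,t,p,F,T_0,P_0\in H \) such that
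\[
h_n=[t^{-n}ft^n,\,p]\,[T_0^{-n}FT_0^n,\,P_0]^{-1}\qquad\text{for all } n\in\bn .
\]
Moreover, the sets \( (P_0p)^n(V) \), \( n\in\bn \), lie in \( V \) and converge to \( e \).
\end{Prop}

\begin{proof}
We recursively construct neighborhoods
\[
U_1\supset U_1^*\supset U_2\supset U_2^*\supset\cdots
\]
and, for each \( j \), a null sequence \( (h_{n,j})_n \) in \( H(U_j^*) \).
Start with \( U_1=X \), \( U_2=V \), and \( h_{n,1}=h_n \).
Given \( U_j \), \( U_{j+1} \), and \( (h_{n,j})_n \), apply Lemma~\ref{lem:encode} with \( U=U_j \) and \( W=U_{j+1}^* \) to obtain \( f_j,t_j,p_j\in H_c(U_j) \).
Set
\[
h_{n,j+1}=p_j\,h_{n,j}^{-1}\,p_j^{-1},
\]
which defines a null sequence in \( H(U_{j+1}^*) \).
Then choose a neighborhood \( U_{j+2}\subset U_{j+1}^* \), of diameter less than \( 1/j \), on which \( f_j,t_j,p_j \) are the identity.

The elements \( f_j,t_j,p_j \) are supported in \( Y_j=U_j\ssm U_{j+2} \), and hence so is
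\[
c_{n,j}:=h_{n,j}\,h_{n,j+1}=[h_{n,j},p_j]=[t_j^{-n}f_jt_j^n,\,p_j].
\]
The sets \( Y_j \) converge to \( e \), and those whose indices have the same parity are pairwise disjoint.
By (C1), we may define \( f,t,p\in H \) as the products of the \( f_j,t_j,p_j \) over odd \( j \), and \( F,T_0,P_0\in H \) as the corresponding products over even \( j \).
Computing on each \( Y_j \) separately, we find
\[
\alpha_n:=[t^{-n}ft^n,\,p]=\prod_{j\text{ odd}}c_{n,j}
\qquad\text{and}\qquad
\beta_n:=[T_0^{-n}FT_0^n,\,P_0]=\prod_{j\text{ even}}c_{n,j}.
\]

Bracketing \( h_{n,1}h_{n,2}\cdots h_{n,2k+1} \) in two ways gives
\[
(c_{n,1}\,c_{n,3}\cdots c_{n,2k-1})\,h_{n,2k+1}=h_n\,(c_{n,2}\,c_{n,4}\cdots c_{n,2k}).
\]
A point \( x\notin U_{2k+1} \) is fixed by \( h_{n,2k+1} \) and by every \( c_{n,j} \) with \( j>2k \).
Evaluated at \( x \), the identity therefore reads \( \alpha_n(x)=h_n\beta_n(x) \).
Every \( x\ne e \) lies outside some \( U_{2k+1} \), so \( h_n=\alpha_n\beta_n^{-1} \).

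For the last assertion, let \( j \) be odd.
The factors \( p_i \) of \( p \) with \( i<j \) are the identity on \( U_j \), the factor \( p_j \) maps \( U_j^* \) into \( U_{j+1}^* \), and the factors with \( i>j \) are supported in \( U_{j+2}\subset U_{j+1}^* \).
Hence \( p(U_j^*)\subset U_{j+1}^* \).
The same holds for \( P_0 \) when \( j \) is even, and so \( (P_0p)^n(V)\subset U_{2n+1}^* \).
\end{proof}

\section{Strong distortion}
\label{sec:distortion}

It remains to assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let \( V=X^* \).
Applying Proposition~\ref{prop:swindle} to the trivial sequence gives \( \sigma\in H \) such that the sets \( \sigma^n(V) \) lie in \( V \) and converge to \( e \).
If \( (h_n) \) is any sequence in \( H(V) \), then \( (\sigma^nh_n\sigma^{-n}) \) is a null sequence in \( H(V) \).
A second application of the proposition gives the stated formula.
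\end{proof}

In particular, \( H(V) \) is strongly distorted in \( H \), with \( m=7 \) and \( w_n=10n+8 \).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that \( M \) has data \( T,S,e \) satisfying (i)--(iii).
The stabilizer \( H \) of \( e \) is compressive by Lemma~\ref{lem:push}, so Theorem~\ref{thm:local} gives a neighborhood \( V \) for which \( H(V) \) is strongly distorted in \( \Homeo(M) \).
Lemmas~\ref{lem:generation} and~\ref{lem:bounded} now show that \( \Homeo(M) \) is strongly distorted.
This case includes the plane: by the Sch\"onflies theorem, we may take \( T=\{|x|\ge2\} \) and \( S=\{|x|\ge1\} \).

Suppose instead that \( T \) is a disk.
The closure of \( M\ssm T \) embeds in \( T \) as a compact surface bounded by one circle, so it is also a disk, and \( M\cong\bS^2 \).
The stabilizer \( K \) of a point is isomorphic to \( \Homeo(\br^2) \), so it is strongly distorted by the first case.
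Since \( \Homeo(\bS^2) \) acts 2-transitively, it equals \( K\cup KgK \) for any \( g\notin K \), and Lemma~\ref{lem:bounded} applies.
\end{proof}

We close with the smooth application, which is not needed above.

\begin{proof}[Proof of Corollary~\ref{cor:diff}]
Let \( H=\Diff^r(\br^d) \) act on \( \br^d\cup\{\infty\} \), with \( e=\infty \).
The products in (C1) are locally finite on \( \br^d \), so they lie in \( H \), and radial maps give (C2).
By Theorem~\ref{thm:local}, there is \( \rho>0 \) such that the group \( A \) of elements supported in \( \{|x|>\rho\} \) is strongly distorted in \( H \).

Let \( C \) be the group of compactly supported elements, and let \( \tau \) be a translation of length \( 4\rho \).
A radial element of \( A \) carries any given compact set into \( \{|x|\le2\rho\} \), and \( \tau \) carries this ball into \( \{|x|>\rho\} \).
Hence \( C\subset A\,\tau^{-1}A\tau\,A \).

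Every orientation-preserving \( h\in H \) agrees near the origin with an element of \( C \).
Indeed, after composing with an element of \( C \), we may assume that \( h(0)=0 \) and \( Dh(0)=I \).
Then \( x\mapsto x+\chi(x/\varepsilon)(h(x)-x) \) is such an element when \( \varepsilon \) is small, where \( \chi \) is a bump function equal to one near the origin.
An element that is the identity near the origin is conjugated into \( A \) by a radial element of \( C \), so \( h\in CAC \).
Adjoining one reflection, we conclude by Lemma~\ref{lem:bounded}.
\end{proof}

\end{document}
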